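\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Problem}[Prop]{Problem}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title[A short proof of the Hurewicz-Serre Theorem]
{A short proof of the Hurewicz-Serre Theorem in extension theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cohomological dimension, absolute extensor, nilpotent space,
relative Hurewicz theorem}
\subjclass[2020]{Primary: 54F45; Secondary: 55M10, 54C65}

\begin{abstract}
We give a short proof of the theorems of Cencelj, Dydak, Mitra, and
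Vavpeti\v c that compare homology and homotopy groups of nilpotent CW
complexes in extension theory. The same argument covers fundamental groups,
so the restrictions $k\ge 2$ and those on $H_1(L)$ in the original statements
can be dropped. We prove the following:

\begin{Thm}\label{First}
Let $X$ be metrizable, let $L$ be a nilpotent CW complex, and write $F$ for
the homotopy fiber of $L\to SP(L)$. Assume $X\tau K(H_k(L),k)$ for every
$k\ge1$. Then both $X\tau K(\pi_k(L),k)$ and $X\tau K(\pi_k(F),k)$ hold for
every $k\ge1$.
\end{Thm}

\begin{Thm}\label{Second}
For a metrizable space $X$ that is finite-dimensional or an ANR, and for any
nilpotent CW complex $L$, the relation $X\tau SP(L)$ implies $X\tau L$.
\end{Thm}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We write $X\tau L$ if every map from a closed subset of $X$ to $L$ extends
over $X$, and $SP(L)$ for the infinite symmetric product of $L$. Throughout,
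$X$ is a fixed metrizable space. For CW complexes $L$ the relation $X\tau L$
is homotopy invariant and passes to homotopy retracts (see \cite{Dy3}), so we
use it for all spaces of CW homotopy type.

Three results of extension theory are needed, the last one only for
\ref{Second}. The first and the last are given in the form used in
\cite{CDMV1}.

\begin{Thm}[consequence of {\cite[Theorem 1.9]{DrDy}}]\label{Fibration}
Suppose $F\to E\to B$ is a homotopy fiber sequence of connected CW complexes
and $X\tau F$. Then $X\tau E$ if and only if $X\tau B$.
\end{Thm}

\begin{Thm}[{\cite[Theorem A]{Dy1}}]\label{Limit}
If $G$ is a direct limit of Abelian groups $G_s$ and $X\tau K(G_s,n)$ for all
$s$, then $X\tau K(G,n)$.
\end{Thm}

\begin{Thm}[{\cite[Theorem G]{Dy1}}]\label{Assemble}
Suppose $X$ is finite-dimensional or an ANR. If $L$ is a connected CW complex
and $X\tau K(\pi_k(L),k)$ for all $k\ge1$, then $X\tau L$.
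\end{Thm}

Our subject is the relation between three properties of a connected CW
complex $L$:
\begin{enumerate}
\item $X\tau L$.
\item $X\tau K(\pi_k(L),k)$ for every $k\ge1$.
\item $X\tau K(H_k(L),k)$ for every $k\ge1$.
\end{enumerate}
Property (1) always gives (3), by Dranishnikov \cite{Dr} for compacta and by
Dydak \cite{Dy2} in general. Dydak \cite{Dy1} passed from (3) to (2) for
simply connected $L$. Nilpotent complexes were treated by Cencelj and
Dranishnikov \cite{CD2,CD3} for finite-dimensional compacta. For metrizable
spaces, Cencelj, Dydak, Mitra, and Vavpeti\v c \cite{CDMV1} proved \ref{First}
in degrees $k\ge2$, and \ref{Second} for $H_1(L)$ finitely generated or
torsion. They left the following question open.

\begin{Problem}[{\cite[Problems 1.1 and 1.2]{CDMV1}}]\label{Question}
For nilpotent $L$, does (3) imply (2) in degree $k=1$ as well?
\end{Problem}

The same authors answered it positively when $H_1(L)$ is torsion \cite{CDMV1}
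and when $X$ satisfies the First Bockstein Theorem \cite{CDMV2}.
Theorem~\ref{First} answers it for all metrizable $X$. We know of no earlier
proof in that generality.

The groups $G$ with $X\tau K(G,n)$ need not form a Serre class. The proof in
\cite{CDMV1} copes with this through a case analysis of Bockstein type. It
uses localizations and $p$-completions of nilpotent spaces, homotopy groups
with coefficients in $\ZZ/p$ and $\ZZ/p^\infty$, and the mod $p$ Hurewicz
Theorem. We replace all of this by one induction on pairs $(Y,L)$. Kernels and
cokernels can be controlled if one degree is to spare (\ref{Closure}(b)), and
the Serre spectral sequence supplies that degree (\ref{Gain}). Hence the
homological hypothesis survives when the lowest relative homology group is
killed. The outcome is a relative theorem (\ref{Relative}) whose cases
$Y=*$ and $Y=SP(L)$ are the two assertions of \ref{First}.

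Several ingredients have earlier sources. Killing relative homology is the
classical way to build principal refinements of Moore-Postnikov towers; see
\cite{HMR} and compare \cite{DD}. The closest precedent for carrying a
condition on the cofiber along such a tower is the work of Chach\'olski, Dror
Farjoun, Flores, and Scherer \cite{CFFS}. They prove an analogue of the
equivalence of (2) and (3) for acyclicity with respect to a homology theory,
by means of cellular inequalities and Bousfield's key lemma \cite{Bou}.
Corollary~\ref{Symmetric} is a homological counterpart of that lemma.
Lemma~\ref{Subordinate} is a weak form of the estimates in
\cite[Theorem B]{Dy1}, and the sequence \eqref{Ganea} goes back to Ganea
\cite{Ga}. All three statements are proved directly below.

\section{Properties of coefficient groups}

For $n\ge1$ let $\A_n$ be the class of Abelian groups $G$ with
$X\tau K(G,n)$, that is, with $\dim_G X\le n$.

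\begin{Lem}\label{Closure}
Suppose $n\ge1$.
\begin{itemize}
\item[(a)] $\A_n\subset\A_{n+1}$, and $\A_n$ is closed under direct summands,
extensions, direct limits, and direct sums.
\item[(b)] If $f\colon A\to B$ is a homomorphism with $A\in\A_{n+1}$ and
$B\in\A_n$, then $\ker f\in\A_{n+1}$ and $\coker f\in\A_n$.
\item[(c)] If $G\in\A_n$, then $G\otimes B\in\A_n$ for every Abelian group $B$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) The inclusion is \ref{Fibration} for $K(G,n)\to *\to K(G,n+1)$. Summands
give retracts. Extensions are covered by \ref{Fibration} and direct limits by
\ref{Limit}. A direct sum is the direct limit of its finite subsums.

(b) Regard $f$ as a chain complex with $A$ in degree $n+1$ and $B$ in degree
$n$, and let $W$ be the realization of the corresponding simplicial Abelian
group. The subcomplex $B$ yields a fiber sequence
$K(B,n)\to W\to K(A,n+1)$, so $X\tau W$ by \ref{Fibration}. Every simplicial
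Abelian group is equivalent to a product of Eilenberg-MacLane spaces
\cite[Section III.2]{GJ}. Thus
$$W\simeq K(\coker f,n)\times K(\ker f,n+1),$$
and both factors are homotopy retracts of $W$.

(c) A free presentation of $B$ exhibits $G\otimes B$ as the cokernel of a
homomorphism between direct sums of copies of $G$. Apply (a) and (b).
\end{proof}

\begin{Def}
An Abelian group $B$ is \emph{subordinate} to an Abelian group $G$ if $B$ is
torsion whenever $G$ is, and $B$ is uniquely $p$-divisible for each prime $p$
for which $G$ is.
\end{Def}

\begin{Lem}\label{Subordinate}
Suppose $G\in\A_n$. If $B$ is subordinate to $G$, then $B\in\A_{n+1}$.
\end{Lem}

\begin{proof}
We first show that a \emph{divisible} group subordinate to $G$ lies in $\A_n$.
It is a direct sum of groups $\QQ$ and $\ZZ/p^\infty$, so by \ref{Closure} it
suffices to consider these summands. If $\QQ$ occurs, then $G$ is not torsion,
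and $\QQ$ is a summand of $G\otimes\QQ\in\A_n$. If $\ZZ/p^\infty$ occurs, then
$G$ is not uniquely $p$-divisible. When $pG\ne G$, the group $\ZZ/p$ is a
summand of $G\otimes\ZZ/p\in\A_n$, and $\ZZ/p^\infty$ arises from it by
extensions and a direct limit. When $pG=G$, successive $p$-th roots of an
element of order $p$ generate a copy of $\ZZ/p^\infty$, which is a summand of
$G$.

Now let $D$ be the divisible hull of $B$. Every nonzero subgroup of $D$ meets
$B$ nontrivially, so $D$ is torsion if $B$ is, and $D$ has no $p$-torsion if
$B$ has none. Hence $D$, and with it $D/B$, is subordinate to $G$. Both are
divisible, so both lie in $\A_n$. By \ref{Closure}(b) the kernel $B$ of
$D\to D/B$ lies in $\A_{n+1}$.
\end{proof}

\section{Properties of the homotopy fiber of $Y\to K(G,n+1)$}

From now on all spaces other than $X$ have CW homotopy type. Relative groups
$H_j(Y,L)$ and $\pi_j(Y,L)$ of a map $L\to Y$ are those of its mapping
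cylinder. Homology is integral unless coefficients are shown.

\begin{Prop}\label{Gain}
Suppose $n\ge1$, $G\in\A_n$, and $Y'$ is the homotopy fiber of a map from a
connected space $Y$ to $K=K(G,n+1)$. Then $H_j(Y,Y')\to H_j(K,*)$ is an
isomorphism for $j\le n+1$, and
$$H_j(Y,Y')\in\A_{j-2}\quad\text{for } j\ge n+2.$$
\end{Prop}

\begin{proof}
As $K$ is simply connected, $Y'$ is connected and for any coefficient group
$R$ there is a Serre spectral sequence \cite[Section 9.2]{Sp}
$$E^2_{s,t}=H_s(K,*;H_t(Y';R))\ \Longrightarrow\ H_{s+t}(Y,Y';R).$$

If $G$ is torsion and $R=\QQ$, or if $G$ is uniquely $p$-divisible and
$R=\ZZ/p$, then $H_*(K,*;R)=0$ by \ref{Acyclic}, and therefore
$H_*(Y,Y';R)=0$. By the Universal Coefficient Theorem all the groups
$H_j(K,*)$ and $H_j(Y,Y')$ are subordinate to $G$. So they lie in $\A_{n+1}$
by \ref{Subordinate}. This settles the degrees $j\ge n+3$.

Now take $R=\ZZ$. We have $E^2_{s,t}=0$ for $s\le n$, which gives the claim
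for $j\le n+1$. Also $E^2_{n+2,0}=H_{n+2}(K)=0$, because $K$ is $n$-connected
and so the Hurewicz map $0=\pi_{n+2}(K)\to H_{n+2}(K)$ is onto. The only term
left in total degree $n+2$ is $E^2_{n+1,1}=G\otimes H_1(Y')$, and we obtain an
exact sequence
\begin{equation}\label{Ganea}
H_{n+3}(K)\xrightarrow{\ d^2\ }G\otimes H_1(Y')\longrightarrow
H_{n+2}(Y,Y')\longrightarrow 0.
\end{equation}
Its first group is in $\A_{n+1}$, and its second is in $\A_n$ by
\ref{Closure}(c). Thus $H_{n+2}(Y,Y')\in\A_n$ by \ref{Closure}(b).
\end{proof}

\begin{Def}
A pair $(Y,L)$ of connected spaces is \emph{admissible} if
$H_{k+1}(Y,L)\in\A_k$ for all $k\ge1$.
\end{Def}

Since $H_{k+1}(*,L)=H_k(L)$, property (3) says exactly that $(*,L)$ is
admissible.

\begin{Cor}\label{Symmetric}
Suppose $L$ is a connected CW complex. If $H_k(L)\in\A_k$ for all $k\ge1$,
then $(SP(L),L)$ is admissible.
\end{Cor}

\begin{proof}
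Let $K_n$ be a (compactly generated) topological Abelian group of type
$K(H_n(L),n)$. Put $W_0=*$ and $W_n=K_1\times\dots\times K_n$. Choose pointed
maps $L\to K_n$ inducing isomorphisms on $H_n$, and extend them additively
over $SP(L)$. By the Dold-Thom Theorem \cite{DT}, which identifies
$\pi_n(SP(L))$ naturally with $H_n(L)$, the extension $SP(L)\to K_n$ is an
isomorphism on $\pi_n$. So $SP(L)\to W_{k+1}$ is $(k+2)$-connected, and the
K\"unneth formula gives
$$H_{k+1}(SP(L))\cong H_{k+1}(W_k)\oplus H_{k+1}(K_{k+1})\qquad(k\ge0).$$
The second coordinate of $H_{k+1}(L)\to H_{k+1}(SP(L))$ is an isomorphism.
Hence $H_*(L)\to H_*(SP(L))$ is injective and
$H_{k+1}(SP(L),L)\cong H_{k+1}(W_k)$.

For $1\le n\le k$ the projection $W_n\to W_{n-1}$ has a section, so the
sequence
$$0\to H_{k+2}(W_{n-1},W_n)\to H_{k+1}(W_n)\to H_{k+1}(W_{n-1})\to0$$
is exact. That projection is the homotopy fiber of the constant map
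$W_{n-1}\to K(H_n(L),n+1)$, so the group on the left is in $\A_k$ by
\ref{Gain}. Induction on $n$ yields $H_{k+1}(W_k)\in\A_k$.
\end{proof}

\section{Main results}

If $\pi_1(L)$ acts on a group $M$, let $\Gamma M$ be the normal subgroup of
$M$ generated by the elements $(\gamma x)x^{-1}$ with $\gamma\in\pi_1(L)$ and
$x\in M$. Write $\Gamma^r$ for the $r$-th iterate of $\Gamma$. A connected
complex $L$ is \emph{nilpotent} if for each $k\ge1$ some $\Gamma^r\pi_k(L)$ is
trivial.

We use the Relative Hurewicz Theorem in the following form
\cite[Theorem 4.37]{Ha}: for an $n$-connected pair $(Y,L)$ of connected
spaces, $n\ge1$, one has $H_j(Y,L)=0$ for $j\le n$, and
$h\colon\pi_{n+1}(Y,L)\to H_{n+1}(Y,L)$ is onto with kernel
$\Gamma\pi_{n+1}(Y,L)$.

\begin{Lem}\label{Step}
Suppose $(Y,L)$ is an $n$-connected admissible pair, $n\ge1$, and
$M=\pi_{n+1}(Y,L)$. Then $M/\Gamma M\in\A_n$, and there is an $n$-connected
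admissible pair $(Y',L)$ with $\pi_1(L)$-equivariant isomorphisms
$$\pi_{n+1}(Y',L)\cong\Gamma M,\qquad
\pi_j(Y',L)\cong\pi_j(Y,L)\quad\text{for } j>n+1.$$
\end{Lem}

\begin{proof}
Put $G=H_{n+1}(Y,L)$ and $K=K(G,n+1)$. Then $M/\Gamma M\cong G\in\A_n$. We may
assume $(Y,L)$ is a CW pair. By the Universal Coefficient Theorem there is a
map $u\colon(Y,L)\to(K,*)$ inducing the identity of $G$ on $H_{n+1}$. Convert
$u$ into a fibration and let $Y'$ be its fiber, which is connected and
contains $L$.

The groups $\pi_j(Y,Y')=\pi_j(K)$ vanish for $j\ne n+1$. By naturality,
$M\to\pi_{n+1}(Y,Y')=G$ is the Hurewicz map $h$, which is onto with kernel
$\Gamma M$. The homotopy sequence of the triple $(Y,Y',L)$ now shows that
$(Y',L)$ is $n$-connected and has the required homotopy groups.

Next consider $\alpha_j\colon H_j(Y,L)\to H_j(Y,Y')$. For $j\le n+1$ it is an
isomorphism, by \ref{Gain} and the choice of $u$. For $j\ge n+2$ its source is
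in $\A_{j-1}$ by admissibility and its target is in $\A_{j-2}$ by \ref{Gain}.
So $\ker\alpha_j\in\A_{j-1}$ and $\coker\alpha_j\in\A_{j-2}$ by
\ref{Closure}(b). Consequently, for each $k\ge1$, both ends of the exact
sequence
$$0\to\coker\alpha_{k+2}\to H_{k+1}(Y',L)\to\ker\alpha_{k+1}\to0$$
of the triple lie in $\A_k$. Thus $(Y',L)$ is admissible.
\end{proof}

\begin{Thm}\label{Relative}
Suppose $L\to Y$ is a map of nilpotent CW complexes that is onto on
fundamental groups, and $F$ is its homotopy fiber. If $(Y,L)$ is admissible,
then $X\tau K(\pi_k(F),k)$ for all $k\ge1$.
\end{Thm}

\begin{proof}
Put $M_k=\pi_{k+1}(Y,L)\cong\pi_k(F)$. We construct $n$-connected admissible
pairs $(Y_n,L)$ such that $\pi_{k+1}(Y_n,L)\cong M_k$ equivariantly for all
$k\ge n$. Start with $Y_1=Y$.

Given $Y_n$, use \ref{Nilpotent} to choose $c$ with $\Gamma^cM_n$ trivial, and
apply \ref{Step} $c$ times in the same degree $n$. The resulting pair is
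$(n+1)$-connected and serves as $(Y_{n+1},L)$. Along the way we find that
$\Gamma^rM_n/\Gamma^{r+1}M_n\in\A_n$ for $0\le r<c$. Descending induction on
$r$, with \ref{Fibration} applied to
$$K(\Gamma^{r+1}M_n,n)\to K(\Gamma^rM_n,n)\to
K(\Gamma^rM_n/\Gamma^{r+1}M_n,n),$$
gives $X\tau K(M_n,n)$. This includes the case $n=1$, in which $M_1$ need not
be Abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{First}]
The pair $(*,L)$ is admissible by hypothesis, and the homotopy fiber of
$L\to *$ is $L$. So \ref{Relative} gives $X\tau K(\pi_k(L),k)$ for all
$k\ge1$.

The pair $(SP(L),L)$ is admissible by \ref{Symmetric}. Its map on fundamental
groups is the abelianization $\pi_1(L)\to H_1(L)$, and $SP(L)$ is nilpotent,
being a connected $H$-space. So \ref{Relative} gives $X\tau K(\pi_k(F),k)$ for
all $k\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Second}]
Each $K(H_k(L),k)$ is a homotopy retract of $SP(L)$ \cite{DT}. Hence
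$X\tau SP(L)$ implies (3). Theorem~\ref{First} gives (2), and \ref{Assemble}
gives $X\tau L$.
\end{proof}

\section{Appendix}

The two lemmas below are standard (compare \cite{HMR}). Their proofs are
included for the reader's convenience.

\begin{Lem}\label{Acyclic}
Suppose $G$ is an Abelian group and $m\ge1$. If $G$ is torsion and $R=\QQ$, or
if $G$ is uniquely $p$-divisible and $R=\ZZ/p$, then
$\widetilde H_*(K(G,m);R)=0$.
\end{Lem}

\begin{proof}
Let $m=1$. In the first case $G$ is a directed union of finite groups, and in
the second of finitely generated $\ZZ[1/p]$-modules. Homology of groups
commutes with directed unions. By the K\"unneth formula it is thus enough to
consider cyclic groups of order invertible in $R$ and, in the second case,
$\ZZ[1/p]$. The former are $R$-acyclic. So is $K(\ZZ[1/p],1)$, the telescope
of degree $p$ maps of the circle.

A fibration with $R$-acyclic fiber induces an isomorphism in $R$-homology.
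Applying this to $K(G,m)\to *\to K(G,m+1)$ completes the induction on $m$.
\end{proof}

\begin{Lem}\label{Nilpotent}
Suppose $L\to Y$ is a map of nilpotent CW complexes and $n\ge1$. Then
$\Gamma^c\pi_{n+1}(Y,L)$ is trivial for some $c$.
\end{Lem}

\begin{proof}
Put $M=\pi_{n+1}(Y,L)$. The exact sequence $\pi_{n+1}(Y)\to M\to\pi_n(L)$ is
$\pi_1(L)$-equivariant, the action on $\pi_{n+1}(Y)$ being through $\pi_1(Y)$.
Choose $a$ and $b$ with $\Gamma^a\pi_n(L)$ and $\Gamma^b\pi_{n+1}(Y)$ trivial.
Then $\Gamma^aM$ lies in the image of $\pi_{n+1}(Y)$, so $\Gamma^{a+b}M$ is
trivial.
\end{proof}

\end{document}
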